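# Tensor products of vertex representations of quantum toroidal $\mathfrak{sl}_N$: irreducibility for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Jing proved that the level one vertex representation of the quantum toroidal algebra $U_{q,d}(\mathfrak{sl}_{N,\mathrm{tor}})$ is irreducible when $q$ is generic and $dq^{\pm1}$ are not roots of unity. We find its composition factors for all $(q,d)$. We then give a necessary and sufficient condition for any tensor product of simple level one vertex modules to be irreducible, again for all $(q,d)$, including roots of unity.

## 1. Introduction

Fix $N\ge3$ and $I=\mathbb Z/N$. Let $U$ be the quantum toroidal algebra of [GJ, §1], with currents $e_i(z),f_i(z),k_i^\pm(z)$ for $i\in I$ and central element $c$. Its parameters range over
$$\mathcal P=\{(q^{1/2},d)\in(\mathbb C^\times)^2:\ q^2\ne1\},$$
the whole set on which the presentation makes sense. No divided powers are adjoined. Put $q_1=d/q$ and $q_3=1/(qd)$.

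### Previous results

* Gao and Jing [GJ, Theorems 3.2 and 3.11] constructed a vertex module $V_Q$ and proved it irreducible if $q$ is generic and $q_1,q_3$ are not roots of unity. Saito [S] had an earlier construction with a similar hypothesis. The degenerate case $d=\pm q^{\pm1}$, with $q$ generic, is discussed in [STU].
* For multiplicatively independent $q_1,q_3$, Feigin, Jimbo, Miwa and Mukhin [FJMM] proved that tensor products of Fock modules are irreducible when no ratio of their parameters lies in the group $\Gamma$ defined below. Tsymbaliuk [T] identified Fock modules with vertex modules. The recent classification of thin modules [FrM] also assumes independent $q_1,q_3$.
* Miki [M2] studied tensor products and $R$-matrices in type $A$. Laurie [La] proved irreducibility for generic spectral parameters in all untwisted types, with $q$ an indeterminate. For $d=1$ and $q$ not a root of unity there is also Nakajima's geometric theory [Na].
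* For the toroidal algebra of $\mathfrak{gl}_1$ there is a Kac determinant formula, due to Ohkubo; see [FOS, Appendix E].

### New results

Write the group $\mathbb T=I\times\mathbb C^\times$ multiplicatively, and put
$$\xi=(1,q_1),\qquad \eta=(-1,q_3),\qquad \Gamma=\langle\xi,\eta\rangle .$$
For $x=(p,u)\in\mathbb T$, call $p$ the colour and $u$ the spectral parameter. In §2 we define an explicit vertex module $L(x)$, and the Gao–Jing module $V(u)$ with a spectral parameter inserted. Let $\kappa_n$ be the number of $N$-th roots of unity in the set $\{q_1^{-n},q_3^{n}\}$.

**Theorem A.** For every point of $\mathcal P$, the module $L(x)$ is irreducible. All graded composition factors of $V(u)$ are degree shifts of $L(0,u)$, and the shifts have generating function $\prod_{n\ge1}(1-t^n)^{-\kappa_n}$. In particular, $V(u)$ is irreducible if and only if neither $q_1$ nor $q_3$ is a root of unity.

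Define
$$\mathcal K=\{\xi^r\eta^s:\ r,s\ge1,\ \xi^r\ne1,\ \eta^s\ne1\},$$
with one addition: if $\langle\xi\rangle\cap\langle\eta\rangle=\{1,\epsilon\}$ has order exactly two, then $\epsilon$ is also put in $\mathcal K$.

**Theorem B.** For every point of $\mathcal P$ and all $x_1,\dots,x_k\in\mathbb T$, the level $k$ module $L(x_1)\otimes\dots\otimes L(x_k)$ is irreducible if and only if $x_j/x_l\notin\mathcal K$ for all $j\ne l$.

Together these give the following.

**Corollary.** The module $V(u_1)\otimes\dots\otimes V(u_k)$ is irreducible if and only if $q_1,q_3$ are not roots of unity and $u_j/u_l\ne q_1^rq_3^s$ whenever $j\neq l$, $r,s\ge1$ and $r\equiv s \pmod N$.

Theorem 3.11 of [GJ] is the "if" part for $k=1$ and generic $q$.

Theorem B is the main result. For independent $q_1,q_3$ it is within easy reach of the known characters. Its substance lies at the remaining parameters, where the answer changes. For example, take $d=q$.

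* If $q$ is not a root of unity, $L(0,u)\otimes L(0,q^{2s}u)$ is irreducible exactly when $N\mid s$.
* If $q^2$ has finite order $m$, then $L(x)\otimes L(x)$ is irreducible exactly when $N\mid m$.

The proof borrows dominant monomials from [FM], the specialised Drinfeld coproduct from [H], and the use of $R(x,x)=1$ from [NT, KKKO]. The operators $D_{i,n}$ of §4 are algebraic versions of Nakajima's tautological classes. "Very general" means outside a countable union of proper closed subvarieties.

## 2. Level one

Let $S=(\delta_{j,i+1})_{i,j\in I}$ and
$$G(n)=q^n+q^{-n}-d^nS-d^{-n}S^{-1}=q^n(1-q_1^nS)(1-q_3^nS^{-1}).$$
This matrix has corank $\kappa_n$.

A *datum* $B$ consists of finite-dimensional spaces $B_n$ for $n\ge1$, with vectors $b_{i,-n}\in B_n$ and covectors $b_{i,n}\in B_n^*$ such that $\langle b_{i,n},b_{j,-n}\rangle=nG_{ij}(n)$. These act on $\operatorname{Sym}B=\operatorname{Sym}(\bigoplus_n B_n)$ by multiplications and derivations. Give $B_n$ degree $n$.

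Let $Q$ be the root lattice of $\mathfrak{sl}_N$ and $\alpha_0=-\alpha_1-\dots-\alpha_{N-1}$. For $x=(p,u)$, define operators $\partial_i$ and invertible operators $T_i$ on $\mathbb C[Q]$ by
$$\partial_ie^\beta=((\alpha_i,\beta)+\delta_{ip}-\delta_{i0})e^\beta,\qquad T_1^{n_1}\cdots T_{N-1}^{n_{N-1}}e^0=e^{\sum n_i\alpha_i},$$
$$T_iT_{i+1}=-d\,T_{i+1}T_i,\qquad T_iT_j=T_jT_i\quad(j\ne i\pm1),\qquad T_0T_1\cdots T_{N-1}=u/q_1 .$$
Then $U$ acts on $W_B(x)=\operatorname{Sym}B\otimes\mathbb C[Q]$, with $c=q^{1/2}$, by
$$e_i(z)=\exp\Big(\sum_{n>0}\tfrac{q^{-n/2}}n b_{i,-n}z^n\Big)\exp\Big(-\sum_{n>0}\tfrac{q^{-n/2}}n b_{i,n}z^{-n}\Big)T_iz^{\partial_i+1},$$
$$f_i(z)=\exp\Big(-\sum_{n>0}\tfrac{q^{n/2}}n b_{i,-n}z^n\Big)\exp\Big(\sum_{n>0}\tfrac{q^{n/2}}n b_{i,n}z^{-n}\Big)T_i^{-1}z^{-\partial_i+1},$$
$$k_i^\pm(z)=q^{\pm\partial_i}\exp\Big(\pm\sum_{n>0}\tfrac{q^n-q^{-n}}n b_{i,\pm n}z^{\mp n}\Big).$$
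This is the construction of [S, GJ], whose verification uses only the commutation relations above. We name three cases.

* $P(x)$: here $B_n=\mathbb C^I$, with basis $b_{i,-n}$.
* $L(x)$: the quotient of $P(x)$ with $B_n=\mathbb C^I/\ker G(n)$.
* $V(u)$: here $p=0$ and $b_{i,n}=q^{|n|/2}a_{i,n}-q^{-|n|/2}d^na_{i+1,n}$, for $N$ free bosons with $[a_{i,n},a_{j,-n}]=n\delta_{ij}$.

For a suitable $u$, the last is $V_Q$ of [GJ], with cocycle signs normalised by $e_{-\alpha_i}=e_{\alpha_i}^{-1}$. Theorem A follows from the next statement.

**Proposition 1.** The submodules of $W_B(x)$ are the spaces $J\otimes\mathbb C[Q]$ with $J$ stable under all $b_{i,n}$. The module $L(x)$ is irreducible. The graded composition factors of $W_B(x)$ are shifts of $L(x)$, counted by $\prod_n(1-t^n)^{-(\dim B_n-N+\kappa_n)}$.

*Proof.* The currents $k_i^\pm(z)$ do not see $b_{i,n}$ when $q^{2n}=1$, so we use
$$\Phi(z,w)=(zw)^{-1}(z-qw)(z-q^{-1}w)\,e_i(z)f_i(w).$$
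This equals the normally ordered product of the exponentials, times $(z/w)^{\partial_i}$. On any vector its powers of $z$ and $w$ are bounded below, so we may differentiate and put $z=qw$:
$$z\partial_z\Phi\big|_{z=qw}=\Big(\partial_i+\sum_{n>0}b_{i,-n}(q^{1/2}w)^n+\sum_{n>0}b_{i,n}(q^{3/2}w)^{-n}\Big)k_i^+(q^{1/2}w).$$
The series $k_i^+(w)^{-1}$ preserves submodules and is a polynomial in $w^{-1}$ on each vector. Hence every submodule is stable under $\partial_i$ and all $b_{i,n}$. Removing the exponentials from $e_i(z)$ and $f_i(z)$ shows that it is stable under $T_i^{\pm1}$. This proves the first claim.

Combinations of the $b_{i,\pm n}$ given by the left and right kernels of $G(n)$ are central and of nonzero degree. On a simple graded subquotient each is zero or bijective. It cannot be bijective, because degrees are bounded below. Modulo these elements the Heisenberg algebra is nondegenerate. Its Fock space is irreducible, and up to shift it is the only simple graded module with degrees bounded below. The multiplicities follow by comparing graded dimensions. ∎

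## 3. Tensor products and Miki's generators

We use the Drinfeld coproduct, with $c_1=c\otimes1$, $c_2=1\otimes c$ and $\Delta c=c_1c_2$:
$$\begin{aligned}\Delta e_i(z)&=e_i(z)\otimes1+k_i^-(c_1z)\otimes e_i(c_1^2z),\\ \Delta f_i(z)&=1\otimes f_i(z)+f_i(c_2^2z)\otimes k_i^+(c_2z),\\ \Delta k_i^\pm(z)&=k_i^\pm(c_2^{\pm1}z)\otimes k_i^\pm(c_1^{\mp1}z).\end{aligned}\tag{1}$$
On vertex modules each mode acts by a finite sum, for all spectral parameters. Write $P(\mathbf x)=P(x_1)\otimes\dots\otimes P(x_k)$, and similarly $L(\mathbf x)$.

Grade $P(p,u)$ by $\nu\in\mathbb N^I$. A vector $s\otimes e^\beta$ has the degree determined by
$$\nu_0=\deg s+\tfrac12(\beta,\beta)+(\beta,\varpi_p),\qquad \sum_i\nu_i\alpha_i=-\beta,$$
where $\varpi_p$ is the fundamental weight and $\varpi_0=0$. This is the weight grading of a level one $\widehat{\mathfrak{gl}}_N$ Fock space. So $\dim P(p,u)_\nu$ counts partitions with $\nu_i$ boxes of colour $i$, where the box $(r,s)\in\mathbb N^2$ has colour $p+r-s$.

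From now on a *module* is a graded subquotient of some $P(\mathbf x)$. The *vacuum* is the tensor product of the vectors $1\otimes e^0$. A module is *cyclic* if the vacuum generates it. It is *cocyclic* if its graded dual, a right module, is generated by the dual vacuum. By Proposition 1, $P(x)$ is cyclic.

Miki's isomorphism [M1, M2], in the form given in [T, §1.4], provides new generating currents $E_i(z)$, $F_i(z)$ and
$$\Psi_i^\pm(z)=(c^{2\delta_{i0}}k_i)^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{n>0}H_{i,\pm n}z^{\mp n}\Big)$$
with the following properties.

**(M1)** They have degrees $-1_i$, $1_i$ and $0$ respectively, and satisfy the relations of $U$ with $c=1$. In particular the $\Psi$'s commute, and
$$\begin{gathered}\Psi_i^\pm(z)E_j(w)=g_{ij}(z/w)E_j(w)\Psi_i^\pm(z),\qquad \Psi_i^\pm(z)F_j(w)=g_{ij}(z/w)^{-1}F_j(w)\Psi_i^\pm(z),\\ [E_i(z),F_j(w)]=\delta_{ij}\,\delta(z/w)\,\frac{\Psi_i^+(z)-\Psi_i^-(z)}{q-q^{-1}}.\end{gathered}\tag{2}$$
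Here $g_{ij}(z)=(q^{a_{ij}}d^{m_{ij}}z-1)/(d^{m_{ij}}z-q^{a_{ij}})$, where $(a_{ij})$ is the affine Cartan matrix, $m_{i,i\pm1}=\mp1$, and the other $m_{ij}$ vanish.

**(M2)** Up to invertible factors in $c$ and the $k_j$, the elements $H_{i,-1},E_{1,0},F_{0,0}$ are polynomials in the $e_{j,n}$. Likewise $H_{i,1},F_{1,0},E_{0,0}$ are polynomials in the $f_{j,n}$.

**(M3)** The elements $e_{j,0},f_{j,0},k_j^{\pm1}$ generate the horizontal quantum loop algebra. For $i\ne0$, the $\Psi_i^\pm$ are obtained from its Drinfeld Cartan currents by a change of variable and the anti-automorphism that fixes $e_{j,0},f_{j,0}$ and inverts $k_j$.

**(M4)** An automorphism $\rho$ sends each mode of $E_i,F_i,\Psi_i^\pm$ to a nonzero multiple of a mode of $E_{i+1},F_{i+1},\Psi^\pm_{i+1}$, and $\rho\Psi_i^\pm(z)=\Psi_{i+1}^\pm(-z/d)$. It is composed of the diagram rotation, rescalings, and the map $e_0(z)\mapsto z^{-1}e_0(z)$, $f_0(z)\mapsto zf_0(z)$, $k_0\mapsto c^{-2}k_0$. Each of these respects (1).

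We need to cite these facts only for very general $(q,d)$, because they then specialise. Indeed, by [T, Proposition 1.6 and its proof], $E_{i,0},F_{i,0},H_{i,\pm1}$ are iterated $q$-commutators of the old generators, up to units. Conversely, $e_{0,1}$, $f_{0,-1}$ and $e_{i,0},f_{i,0},h_{i,\pm1}$ for $i\ne0$ are such expressions in the new generators. In either system, commuting with a first Cartan mode at a neighbouring node shifts modes by one, up to a unit. So each system is expressed through the other with coefficients regular on $\mathcal P$. Matrix entries on $P(\mathbf x)$ are regular too, so the identities hold on all modules at all points of $\mathcal P$.

An *$\ell$-weight* is a joint eigenvalue of the $\Psi_i^\pm(z)$. Relations (2) compute the pairing between $E$-words and $F$-words on a highest weight vector. So a simple highest weight module for (2) is determined by its $\ell$-weight.

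A cyclic and cocyclic module is irreducible even as an ungraded module. Given a nonzero vector, choose a component with $\sum\nu_i$ maximal. An $E$-word sending it to a nonzero multiple of the vacuum kills all the other components.

**Lemma 2.** A graded subspace of a module, or of its dual, that is stable under all $e_{i,n}$ is a submodule. The same holds with $f_{i,n}$ in place of $e_{i,n}$.

*Proof.* By (M2) and (M4), the subspace is stable under every $H_{i,-1}$ and under one mode of each $E_i$ and $F_i$. On a fixed graded piece, the modes of $E_i$ span a finite-dimensional space of operators. On this space $\operatorname{ad}H_{i+1,-1}$ is a nonzero multiple of the shift $E_{i,n}\mapsto E_{i,n-1}$. It is surjective, so its inverse is a polynomial in it. Hence all modes of $E_i$ preserve the subspace, and likewise all modes of $F_i$.

The argument for $f_{i,n}$ is the same. For duals, take annihilators. ∎

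**Lemma 3.** Fix any $(q,d)$ and a colour. Let $W(x)$ be a quotient $W_B(x)$ of $P(x)$. If $M$ and $W(x)$ are both cyclic, or both cocyclic, then so are $M\otimes W(x)$ and $W(x)\otimes M$ for very general spectral parameter.

*Proof.* Twisting $W(x)$ by $e_i\mapsto\zeta e_i$, $f_i\mapsto\zeta^{-1}f_i$ multiplies its spectral parameter by $\zeta^N$. Apply this twist to the second tensor factor. Then $\Delta e_{i,n}$ and $\zeta\Delta f_{i,n}$ are polynomial in $\zeta$. At $\zeta=0$ they equal $e_{i,n}\otimes1$ and $1\otimes f_{i,n}$.

By Lemma 2, these limiting operators generate the whole tensor product from the vacuum. So each graded piece is generated for all but finitely many $\zeta$. Twisting both factors does not change submodules, so we may move either factor. The same argument applies to duals. ∎

## 4. Characters

Identify $(i,u)\in\mathbb T$ with the point $z=1/u$ at node $i$. Let $Y_{(i,u)}$ be the $I$-tuple of rational functions equal to $(q^{-1}-quz)/(1-uz)$ at node $i$ and to $1$ elsewhere. Extend this to a homomorphism $m\mapsto Y^m$ on the additive group of $\mathbb Z[\mathbb T]$. Since $Y_x$ has its pole at $x$ and its zero at $x/(\xi\eta)$,
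$$Y^m\text{ is constant}\iff \xi\eta\,m=m.\tag{3}$$
In particular $m\mapsto Y^m$ is injective when $q$ is not a root of unity.

In the group ring $\mathbb Z[\mathbb T]$ put
$$\omega=(1-\xi)(1-\eta),\qquad \Lambda=x_1+\dots+x_k,\qquad [\lambda]=\sum_{j\ge1}\ \sum_{0\le s<\lambda_j}\xi^{j-1}\eta^s$$
for a partition $\lambda$. Write $r\times s$ for the partition with $r$ parts equal to $s$. Let $\sigma_{i,n}$ be the linear form with $\sigma_{i,n}(j,u)=\delta_{ij}u^n$.

**Proposition 4.** For all parameters, $P(\mathbf x)$ carries commuting operators $D_{i,n}$ of degree zero, for $i\in I$ and $n\in\mathbb Z$. They are regular in the parameters, descend to $L(\mathbf x)$, commute with the $\Psi$'s, kill the vacuum, and satisfy
$$[D_{i,n},F_j(z)]=\delta_{ij}z^{-n}F_j(z),\qquad [D_{i,n},E_j(z)]=-\delta_{ij}z^{-n}E_j(z).\tag{4}$$
Each $D$-stable subquotient $M$ is a direct sum of spaces $M_v$, for $v\in\mathbb N[\mathbb T]$, on which $D_{i,n}$ and $\Psi$ have generalised eigenvalues $\sigma_{i,n}(v)$ and $Y^{\Lambda-\omega v}$. Setting $\chi(M)=\sum_v\dim M_v\,X^v$, we have
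$$\chi(P(\mathbf x))=\prod_{j=1}^k\sum_\lambda X^{x_j[\lambda]}.\tag{5}$$

*Proof.* In the first two steps, all parameters are very general.

*Step 1: the vacuum has $\ell$-weight $Y^\Lambda$.* Let $k=1$ and $x=(p,u)$. The currents at one node generate a quantum loop algebra of $\mathfrak{sl}_2$. It acts locally finitely, since only finitely many degrees $\nu+n1_i$ occur for given $\nu$ and $i$. As $\Psi_i^+(\infty)=q^{\delta_{ip}}$ on the vacuum, [CP] shows that its $\ell$-weight is some $Y_{(p,u')}$. Then $H_{p,-1}$ acts on it by $qu'$.

In the formula for $H_{p,-1}$ in [T, Proposition 1.6], only one word acts nontrivially on the vacuum. It acts as
$$(-1)^{p+1}d^p\,T_p\cdots T_1\,T_{p+1}\cdots T_{N-1}\,T_0\quad(0<p<N),\qquad (-1)^Nd^{N-1}T_0T_{N-1}\cdots T_1\quad(p=0).$$
Both expressions equal $d\,T_0\cdots T_{N-1}=qu$. So $u'=u$.

Now consider a product of two modules. The horizontal algebra preserves $\nu_0$, whose eigenspaces are finite-dimensional. By (1), it does not decrease $\nu_0$ on the first factor. On the associated graded space it acts by the standard coproduct
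$$e\mapsto e\otimes1+k^{-1}\otimes e,\qquad f\mapsto1\otimes f+f\otimes k.$$
By (M3) and multiplicativity of $q$-characters [FR], the vacuum eigenvalues of $\Psi_i^\pm$ multiply for $i\ne0$. Twisting by $\rho$ gives the same for $i=0$.

*Step 2: construction of $D$.* We use [FJMM, Proposition 3.3 and Lemma 4.1], restated in [T, §1.5], after applying the automorphism $E_i(z)\leftrightarrow F_{-i}(1/z)$, $\Psi_i^\pm(z)\mapsto\Psi^\mp_{-i}(1/z)$. The simple module of highest $\ell$-weight $Y^\Lambda$ has a basis indexed by $k$-tuples of partitions. The currents $F_i(z)$ and $E_i(z)$ add and remove boxes $(i,u)$ of $v=\sum_jx_j[\lambda^{(j)}]$, with coefficients proportional to $\delta(uz)$. The corresponding basis vector has $\ell$-weight $Y^{\Lambda-\omega v}$.

This simple module has the same graded dimensions as $P(\mathbf x)$. By Step 1 it is therefore isomorphic to $P(\mathbf x)$. Let $D_{i,n}$ act on the basis by $\sigma_{i,n}(v)$. All the stated identities then hold.

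*Step 3: specialisation.* The operator $D_{i,0}$ is the grading operator $\nu_i$. For $n\ne0$, expanding $\log\Psi$ gives
$$\frac{n(q-q^{-1})}{q^{2n}-1}H_{i,-n}=\sigma_{i,n}(\Lambda)-q^{-n}\sum_jG_{ji}(n)D_{j,n}.$$
So $D_{i,n}$ is rational in the parameters, with denominator depending only on $(q,d)$. Its polar divisor is therefore a union of fibres over $\mathcal P$.

On the other hand, (4) computes $D_{i,n}$ on $F$-words applied to the vacuum. So it is regular wherever $P(\mathbf x)$ is cyclic. By Lemma 3, every fibre contains such a point. Hence there are no poles, and the identities and joint spectra extend by continuity.

Finally, fix $(q,d)$. For very general spectral parameters, $L(\mathbf x)$ is irreducible by Lemma 3. The kernel of $P(\mathbf x)\to L(\mathbf x)$ then consists of the vectors on which no $E$-word produces a vacuum component. By (4) it is $D$-stable. The kernel does not depend on the spectral parameters, so it is always $D$-stable. ∎

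By (4), the only nonzero components of $F_i(z)$ and $E_i(z)$ go between spaces $M_v$ and $M_{v+(i,u)}$, and these components are killed by a power of $1-uz$. We say they are *supported at* $(i,u)$.

**Lemma 5.** Suppose $A=L(\mathbf x)$ and $A'=L(\mathbf x')$ are irreducible, and no $x_j/x'_l$ lies in $\Gamma$. Then $A\otimes A'$ is irreducible. Moreover, for arbitrary $\mathbf x$,
$$\chi(L(\mathbf x))=\prod_j\chi(L(x_j)).\tag{6}$$

*Proof.* The currents $E,F$ on $A$ are supported in $\bigcup_jx_j\Gamma$. By (2), on each graded piece $\Psi_i^+-\Psi_i^-$ is killed by a polynomial with roots in this set. So $\Psi_i^\pm$ are expansions of one rational function $\Psi_i$, regular outside the set. Its eigenvalues show that it is also invertible there. The same holds for $A'$, with a disjoint set.

We may therefore define currents on the vector space $A\otimes A'$ by
$$\tilde E_i=E_i\otimes1+\Psi_i\otimes E_i,\qquad \tilde F_i=F_i\otimes\Psi_i+1\otimes F_i,\qquad \tilde\Psi_i=\Psi_i\otimes\Psi_i,$$
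all with the same argument. They satisfy (2). In $[\tilde E,\tilde F]$, the cross terms cancel because $g_{ij}(z)g_{ji}(1/z)=1$. The other two terms are the contributions of the two disjoint sets of poles to $\tilde\Psi^+-\tilde\Psi^-$.

On a graded piece, the two summands of $\tilde E_i(z)$ are killed by coprime polynomials, so each is a polynomial multiple of $\tilde E_i(z)$. The same holds for $\tilde F_i(z)$.

A vector killed by all $\tilde E$ is thus killed by $E\otimes1$, so its first factor is the vacuum. It is also killed by $\Psi\otimes E$, so its second factor is the vacuum. Similarly, applying $F\otimes\Psi$ and then $1\otimes F$ generates everything from the vacuum.

We have built a simple module with the same highest $\ell$-weight and graded dimensions as the original tensor product. The original is therefore isomorphic to it.

By (4), this isomorphism identifies $D$ with $D\otimes1+1\otimes D$. That proves (6) when the $x_j$ lie in distinct cosets of $\Gamma$. The general case follows by continuity in the spectral parameters. ∎

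### Composition factors

Consider graded composition factors for the action of $U$ together with the $D$'s. Each has a highest weight vector of some type $v$. Its character is $X^v$ times a series with constant term $1$ that depends only on $Y^{\Lambda-\omega v}$.

Let $\tau(M)$ be the sum of these monomials $X^v$ over all factors of $M$. By unitriangularity, $\tau(M)$ is determined by $\chi(M)$ and $\Lambda$. The module $L(\mathbf x)$ is irreducible exactly when $\tau(L(\mathbf x))=1$. By (6), this does not depend on the order of the factors.

Call a series *neutral* if all its monomials $X^v$ satisfy $Y^{\omega v}=1$. By Proposition 1, $\tau(P(x))$ is neutral and $\chi(P(x))=\tau(P(x))\chi(L(x))$. Hence (5) and (6) give
$$\tau(P(x)\otimes P(y))=\tau(P(x))\,\tau(P(y))\,\tau(L(x)\otimes L(y)).\tag{7}$$

We use two further properties of $\tau$.

**Dominance.** If $q$ is not a root of unity and $X^v$ occurs in $\tau(M)$, then $\Lambda-\omega v$ has nonnegative coefficients. This is [CP] applied at each node.

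**Closedness.** Suppose modules $M^{(j)}$ on a fixed graded space converge to $M$, together with their $D$'s. If $X^{v_j}$ occurs in $\tau(M^{(j)})$ and $v_j\to v$, then $X^v$ occurs in $\tau(M)$.

To see this, choose $D$-stable graded submodules $A_j\subset A'_j$ whose quotient is the given factor. By compactness of Grassmannians and a diagonal argument, a subsequence converges degreewise to $D$-stable submodules $A\subset A'$ of $M$. The lowest graded piece of $A'/A$ is one-dimensional and of type $v$.

## 5. Two tensor factors

Let $\lambda$ have distinct part sizes $s_1>\dots>s_m$, with $r_j$ parts of size at least $s_j$. Put $r_0=s_{m+1}=0$. Telescoping gives
$$1-\omega[\lambda]=\sum_{j=0}^m\xi^{r_j}\eta^{s_{j+1}}-\sum_{j=1}^m\xi^{r_j}\eta^{s_j}.\tag{8}$$
Call a pair $(\lambda,\mu)\ne(\varnothing,\varnothing)$ *dominant* if $x(1-\omega[\lambda])+y(1-\omega[\mu])$ has nonnegative coefficients.

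**Lemma 6.**

(a) For very general $(q,d)$, the module $P(x)\otimes P(y)$ is irreducible unless $y/x=\xi^r\eta^s$ with $rs>0$.

(b) For every $(q,d)$ and all $r,s\ge1$, the monomial $X^{x[r\times s]}$ occurs in $\tau(P(x)\otimes P(x\xi^r\eta^s))$.

*Proof.* (a) Here $\xi,\eta$ are independent. Choose a homomorphism $\mathbb T\to\mathbb R$, called height, sending both to $1$. In (8), each positive term of a nonempty partition is lower than some negative term.

In a dominant pair, a highest negative term must therefore be cancelled by the single term of an empty partition. After possibly exchanging $x$ and $y$, we get $\mu=\varnothing$ and $y=x\xi^r\eta^s$ with $r,s\ge1$. There is no cancellation within (8), so $\lambda=r\times s$. Dominance now gives (a).

(b) By closedness we may take $(q,d)$ very general. By the proof of (a), it suffices to show that the module $M$ in question is reducible. Put $v=x[r\times s]$ and $x_0=x\xi^{r-1}\eta^{s-1}$, and let $i$ be the colour of $x_0$. By (5),
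$$\dim M_v=\dim M_{v-x_0}=1,\qquad M_{v+x_0}=0,\qquad M_{v-x'}=0\quad(x'\ne x_0).$$
If $M$ were irreducible, both $E_i(z):M_v\to M_{v-x_0}$ and $F_i(z):M_{v-x_0}\to M_v$ would be nonzero. By the last relation of (2), the $\ell$-weight of $M_v$ would then have a pole at $x_0$. But this $\ell$-weight is $Y_{x\xi^r}Y_{x\eta^s}$, which has no pole there. ∎

Now suppose $\xi$ has finite order $h$. Call a partition *regular* if no part occurs $h$ or more times. Inserting $h$ parts equal to $s$ adds $[h\times s]$ to $[\lambda]$. Hence
$$\chi(P(x))=\phi_\xi(x)\sum_{\lambda\text{ regular}}X^{x[\lambda]},\qquad \phi_\xi(x)=\prod_{s\ge1}(1-X^{x[h\times s]})^{-1},\tag{9}$$
and $\phi_\xi(x)$ is neutral.

Let $|v|$, the *size* of $v$, be the sum of its coefficients. A shift by $n$ in Proposition 1 has size $Nn$.

**Lemma 7.** Suppose $\xi$ has finite order and $\eta$ has infinite order. Then $\tau(P(x))=\phi_\xi(x)$. Moreover, $L(x)\otimes L(y)$ is irreducible unless $y/x=\xi^r\eta^s$ with $r,s\in\mathbb Z$ and $\xi^r\ne1$.

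*Proof.* Here $q$ is not a root of unity. Choose a height with value $0$ on $\xi$ and $1$ on $\eta$. For nonempty regular $\lambda$, the highest terms of (8) are $\eta^{s_1}(1-\xi^{r_1})$, with $0<r_1<h$. So $1$ is the only neutral monomial of the sum in (9).

It follows that $\phi_\xi(x)/\tau(P(x))$ is the neutral part of $\chi(L(x))$, and so has nonnegative coefficients. We have $\kappa_n=1$ if $h\mid Nn$ and $\kappa_n=0$ otherwise. By Proposition 1, the quotient becomes $1$ under $X^v\mapsto t^{|v|}$. It therefore equals $1$, and $\chi(L(x))$ is the sum over regular partitions.

In a dominant pair of regular partitions, take a highest negative term, say $x\xi^{r_1}\eta^{s_1}$. Only the highest positive term $y\eta^{\mu_1}$ of the other partition can cancel it. So $y/x\in\xi^{r_1}\langle\eta\rangle$. Now apply (6) and dominance. ∎

When $\xi$ has finite order, let $\mathcal Z_\xi\subset\mathcal P$ be the smooth irreducible curve on which $q_1$ keeps its value. Let $P_\xi(x)$ be the quotient of $P(x)$ with $B_n=\mathbb C^I/\ker(1-q_1^nS)$.

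This is a family of cyclic modules over $\mathcal Z_\xi$, on a fixed vector space, equal to $L(x)$ at very general points. By continuity, everywhere on the curve the $D$'s act on its tensor products, its characters multiply, and $\chi(P(x))=\phi_\xi(x)\chi(P_\xi(x))$. Thus (7) also holds for $P_\xi$, and
$$\tau(P(x))=\phi_\xi(x)\,\tau(P_\xi(x)).\tag{10}$$
When $\eta$ has finite order, we define $\mathcal Z_\eta$, $P_\eta$ and $\phi_\eta$ symmetrically.

## 6. Proof of Theorem B: sufficiency

Suppose first that $1\in\mathcal K$. We claim that $\mathcal K=\Gamma$.

If $\xi,\eta$ have infinite order, a relation $\xi^r\eta^s=1$ with $r,s\geq1$ lets us make any pair of exponents positive. Otherwise both have finite order, and $m=|\langle\xi\rangle\cap\langle\eta\rangle|\ge2$. Each element of $\Gamma$ then has $m$ factorisations in $\langle\xi\rangle\cdot\langle\eta\rangle$. One of them has both factors nontrivial, unless $m=2$ and the element is $\epsilon$. This proves the claim.

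So in this case the $x_j$ lie in distinct cosets of $\Gamma$, and Lemma 5 gives irreducibility. For the rest of this section assume $1\notin\mathcal K$.

**Lemma 8.** There are graded, vacuum-preserving homomorphisms
$$R(x,y):L(x)\otimes L(y)\to L(y)\otimes L(x),$$
rational in the spectral parameters, which are regular when $y/x\notin\mathcal K\cup\mathcal K^{-1}$ and satisfy $R(x,x)=1$.

*Proof.* Consider the following families through the given point of $\mathcal P$. The second and third are used only when $\xi$, respectively $\eta$, has finite order.

| base $\mathcal Z$ | family $W$ | set $\Sigma\subset\mathbb Z^2$ of pairs $(r,s)$ |
|---|---|---|
| $\mathcal P$ | $P$ | $rs>0$ |
| $\mathcal Z_\xi$ | $P_\xi$ | $\xi^r\ne1$ |
| $\mathcal Z_\eta$ | $P_\eta$ | $\eta^s\ne1$ |

Fix the two colours. Over a very general point of $\mathcal Z$, Lemmas 6 and 7 show that $W(x)\otimes W(y)$ and $W(y)\otimes W(x)$ are irreducible away from the hypersurfaces
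$$y/x=\xi^r\eta^s,\qquad (r,s)\in\Sigma.\tag{11}$$
They have the same highest $\ell$-weight, so there is a unique vacuum-preserving isomorphism $R$ between them. It sends each word applied to the vacuum to the same word applied to the vacuum. Hence, on each graded piece, $R$ is rational on the smooth variety $\mathcal Z\times(\mathbb C^\times)^2$, and is regular wherever its source is cyclic.

By Lemma 3, the polar divisor contains no fibre over $\mathcal Z$. So each of its components dominates $\mathcal Z$. Very general points of such a component lie on the hypersurfaces (11), so the component is one of them. Thus $R$ is regular away from (11) over *every* point of $\mathcal Z$.

If $y=x$ avoids (11) at the given point, it does so at very general points of $\mathcal Z$. There $R(x,x)=1$, by uniqueness. By continuity, $R(x,x)=1$ at the given point.

Now fix the given $(q,d)$. For very general spectral parameters, both tensor products are cyclic, and their unique simple graded quotients are the corresponding products of $L$'s (Lemma 3). So $R$ descends to these quotients, and by continuity it descends wherever it is regular. Different rows of the table give the same rational map on $L(x)\otimes L(y)$, since this module is generically cyclic. Its poles therefore lie in the intersection of the sets (11) over the available rows.

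If $\xi,\eta$ both have infinite order, the first row gives $\mathcal K\cup\mathcal K^{-1}$. Otherwise $\Gamma=\langle\xi\rangle\times\langle\eta\rangle$, since $1\notin\mathcal K$. The intersection then consists of elements with both components nontrivial, which again form $\mathcal K\cup\mathcal K^{-1}$. In each case some row excludes $y=x$, so $R(x,x)=1$. ∎

We now argue by induction on $k$. Write $M=L(\mathbf x)=L_1\otimes M'$, where $L_1=L(x_1)$ and $M'$ is irreducible. Let $C\subset M$ be the submodule generated by the vacuum. For $y$ of the same colour as $x_1$, consider
$$R(y,x_k)\cdots R(y,x_1):L(y)\otimes M\to M\otimes L(y).$$
For very general $y$, the submodule $L(y)\otimes C$ is cyclic by Lemma 3, so it is mapped into $C\otimes L(y)$. By Lemma 8 this inclusion persists at $y=x_1$. There the map is $1\otimes R'$, for a vacuum-preserving map $R':L_1\otimes M'\to M'\otimes L_1$. Thus
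$$L_1\otimes R'(C)\subset C\otimes L_1 .$$
Since $R'(C)$ contains the vacuum, the graded subspace
$$J=\{m\in M':\ L_1\otimes m\subset C\}$$
contains the vacuum of $M'$.

Both $\Delta e_i(z)$ and $e_i(z)\otimes1$ send $L_1\otimes J$ into $C$. By (1), so does $k_i^-(c_1z)\otimes e_i(c_1^2z)$. Precomposing with $k_i^-(c_1z)^{-1}\otimes1$ shows that $1\otimes e_i(z)$ does too. The sums involved are finite in each coefficient, because the powers of $z$ in $e_i(z)m$ are bounded below.

So $J$ is stable under all $e_{i,n}$. By Lemma 2, $J=M'$, and $M$ is cyclic.

The same argument applies to graded duals, using the transpose of $R(x_1,y)\cdots R(x_k,y)$. There the last sums are finite because the transpose of $k_i^-(z)^{-1}$ is a polynomial on each vector. Hence $M$ is also cocyclic, and so irreducible. ∎

## 7. Proof of Theorem B: necessity

Irreducibility does not depend on the order of the factors, and a nonzero proper graded submodule of two adjacent factors gives one of the whole product. So it suffices to treat two factors. Suppose $y/x\in\mathcal K$ and $L(x)\otimes L(y)$ is irreducible. We derive a contradiction.

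### Case 1: $y=x\xi^r\eta^s$ with $r,s\ge1$, $\xi^r\ne1$ and $\eta^s\ne1$

By (7), the series $\tau(P(x)\otimes P(y))$ is neutral. By Lemma 6(b) and (3),
$$\omega x[r\times s]=x+y-x\xi^r-x\eta^s$$
is invariant under $\xi\eta$. No positive term here cancels a negative one, so $x+y$ is invariant. Thus $Y^{x+y}$ is constant.

By (2), every vector $F_{i,n}\cdot\text{vacuum}$ is then killed by all $E$'s, and so is zero by irreducibility. The module would be one-dimensional, which is false.

### Case 2: $\langle\xi\rangle\cap\langle\eta\rangle=\{1,\epsilon\}$ and $y=x\epsilon$

Let $\xi$ and $\eta$ have orders $2a$ and $2b$. Then $\xi^a=\eta^b=\epsilon$ and $|\Gamma|=2ab$. Put
$$\theta=x\sum_{\gamma\in\Gamma}\gamma=x[a\times2b]=x[2a\times b],\qquad g_x=\tau(P_\xi(x)),\qquad g_y=\tau(P_\xi(y)).$$

*Step 1: $X^\theta$ occurs in $g_xg_y$.* Move along $\mathcal Z_\xi$, keeping $y=x\xi^a\eta^{2b}$. At a very general point, the multiset $x[a\times2b]$ contains no full $\langle\xi\rangle$-orbit. Every nonconstant monomial of $\phi_\xi$ contains one. By Lemma 6(b), Lemma 7 and (7), $X^{x[a\times2b]}$ therefore occurs in $\tau(P_\xi(x)\otimes P_\xi(y))$.

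By closedness, $X^\theta$ occurs in this series at the given point. There the series equals $g_xg_y$, by (7) for $P_\xi$ and our assumption.

*Step 2: $X^\theta$ occurs in $g_x$ or in $g_y$.* By Step 1 and (5), $\theta=x[\lambda]+y[\mu]$, where the two summands give monomials of $g_x$ and $g_y$. Both monomials are neutral.

Write $v(A)$ for the sum of the coefficients of $v$ on a subset $A\subset\mathbb T$. Define
$$\delta_1(v)=v(x\langle\eta\rangle)-v(x\xi^{-1}\langle\eta\rangle),\qquad \delta_2(v)=v(x\langle\xi\rangle)-v(x\eta^{-1}\langle\xi\rangle).$$
These linear forms vanish on $\theta$ and do not change when $x$ is replaced by $y$. With $\lambda'$ the transposed partition,
$$\delta_1(x[\lambda])=\sum_{j\ge0}(\lambda_{aj+1}-\lambda_{aj+a})\ge0,\qquad \delta_2(x[\lambda])=\sum_{j\ge0}(\lambda'_{bj+1}-\lambda'_{bj+b})\ge0 .$$
So both forms vanish on both summands. This means that $\lambda$ and $\mu$ are unions of $a\times b$ blocks, with two blocks in total.

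A single block is not neutral. Indeed, $\omega x[a\times b]=2x(1-\epsilon)$ is not invariant under $\xi\eta\ne1$. So one partition is empty. By symmetry we may assume that $X^\theta$ occurs in $g_x$.

*Step 3: counting terms.* We count terms of size $2ab$ with multiplicity. Let $\pi(a)$ be the number of partitions of $a$. By (10) and its analogue for $\eta$,
$$\phi_\xi(x)\,g_x\ \ge\ \phi_\eta(x)=\prod_{r\ge1}(1-X^{x[r\times2b]})^{-1}$$
coefficientwise.

The right side has $\pi(a)$ terms of size $2ab$. All of them have $\delta_2=0$, and all but $X^\theta$ have $\delta_1>0$. The only nonconstant term of $\phi_\xi(x)$ with size at most $2ab$ and $\delta_2=0$ is $X^\theta$. Since $\delta_2\ge0$ on all terms involved, the $\pi(a)-1$ terms with $\delta_1>0$ must occur in $g_x$ itself. Together with Step 2, this gives $g_x$ at least $\pi(a)$ terms of size $2ab$.

On the other hand, apply Proposition 1 to $P_\xi(x)$. The exponent $\dim B_n-N+\kappa_n$ equals $1$ if $\eta^{Nn}=1$ and $(\xi\eta)^n\ne1$, and equals $0$ otherwise. The elements $\eta^N$ and $\xi\eta$ generate $\Gamma\cap(\{0\}\times\mathbb C^\times)$, which is cyclic of order $2ab/N$. So the condition says that $2b\mid Nn$ and $2ab\nmid Nn$. Since $N\mid2b$, the substitution $X^v\mapsto t^{|v|}$ sends $g_x$ to
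$$\prod_{r\ge1,\ a\nmid r}(1-t^{2br})^{-1}.$$
The coefficient of $t^{2ab}$ here is $\pi(a)-1$. This contradiction completes the proof of Theorem B. ∎

## References

[CP] V. Chari, A. Pressley, *Quantum affine algebras*, Comm. Math. Phys. 142 (1991).

[FJMM] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Representations of quantum toroidal $\mathfrak{gl}_n$*, J. Algebra 380 (2013), 78–108.

[FM] E. Frenkel, E. Mukhin, *Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras*, Comm. Math. Phys. 216 (2001).

[FOS] M. Fukuda, Y. Ohkubo, J. Shiraishi, *Generalized Macdonald functions on Fock tensor spaces and duality formula for changing preferred direction*, arXiv:1903.05905.

[FR] E. Frenkel, N. Reshetikhin, *The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras*, Contemp. Math. 248 (1999).

[FrM] M. Freitas, E. Mukhin, *Thin modules for quantum toroidal $\mathfrak{gl}_n$*, arXiv:2611.41233.

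[GJ] Y. Gao, N. Jing, *$U_q(\widehat{\mathfrak{gl}}_N)$ action on $\widehat{\mathfrak{gl}}_N$-modules and quantum toroidal algebras*, J. Algebra 273 (2004).

[H] D. Hernandez, *Drinfeld coproduct, quantum fusion tensor category and applications*, Proc. London Math. Soc. 95 (2007).

[KKKO] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Simplicity of heads and socles of tensor products*, Compos. Math. 151 (2015).

[La] D. Laurie, *Tensor products, $q$-characters and $R$-matrices for quantum toroidal algebras*, arXiv:2503.08839.

[M1] K. Miki, *Toroidal braid group action and an automorphism of toroidal algebra $U_q(\mathfrak{sl}_{n+1,\mathrm{tor}})$ $(n\ge2)$*, Lett. Math. Phys. 47 (1999).

[M2] K. Miki, *Representations of quantum toroidal algebra $U_q(\mathfrak{sl}_{n+1,\mathrm{tor}})$ $(n\ge2)$*, J. Math. Phys. 41 (2000).

[Na] H. Nakajima, *Quiver varieties and finite dimensional representations of quantum affine algebras*, J. Amer. Math. Soc. 14 (2001).

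[NT] M. Nazarov, V. Tarasov, *On irreducibility of tensor products of Yangian modules associated with skew Young diagrams*, arXiv:math/0012039.

[S] Y. Saito, *Quantum toroidal algebras and their vertex representations*, Publ. RIMS 34 (1998), 155–177.

[STU] Y. Saito, K. Takemura, D. Uglov, *Toroidal actions on level 1 modules of $U_q(\widehat{\mathfrak{sl}}_n)$*, arXiv:q-alg/9702024.

[T] A. Tsymbaliuk, *Several realizations of Fock modules for toroidal $\ddot U_{q,d}(\mathfrak{sl}_n)$*, arXiv:1603.08915.
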